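\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathscr{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title[Discrete Boltzmann equations along curved characteristics]{Discrete Boltzmann equations along curved characteristics: weak stability and global existence for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

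\begin{document}

\begin{abstract}
We prove global existence, in every dimension and for all data of locally finite entropy, for discrete Boltzmann equations in which colliding species are carried by non-resonant Lipschitz fields. For smooth fields, H\"ormander's bracket condition almost everywhere is sufficient. The result applies to every discrete velocity model in almost every constant magnetic field, however weak, and in every non-zero field in the plane. Inflow and reflecting walls are allowed, and the boundary condition holds with equality. For analytic fields, the bracket condition is also necessary for weak stability.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the nonlinear transport system
\begin{subequations}\label{1}
\begin{equation}\label{1a}
\partial_t f_i+\ff_i(t,x)\cdot\nabla_x f_i=Q_i(f):=\sum_{j,k,l\in I}A_{ij}^{kl}\,(f_kf_l-f_if_j)\qquad\text{in }\Oo,
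\end{equation}
together with the condition
\begin{equation}\label{1b}
\B_i^-f=\sum_{j\in I}h_{ij}\,\B_j^+f+h_{i0}\,\psi_i\qquad\text{on }\Sigma_i^-.
\end{equation}
\end{subequations}
The index $i$ runs over a finite set $I$, and $\Oo$ is an open subset of $(0,\infty)\times\R^N$, typically a cylinder $(0,\infty)\times\Omega$. The symbols $\B_i^\mp f$ stand for the traces of $f_i$ on the sets $\Sigma_i^\mp\subset\partial\Oo$ through which its characteristics enter and leave $\Oo$. Thus \eqref{1b} contains both the initial condition and the interaction with the wall (see Section 2).

Arlotti, Banasiak and Lods \cite{abl} built a linear theory of transport equations for a Lipschitz field and an arbitrary invariant Radon measure. It allows velocity measures which are singular, or even atomic. The nonlinear theory of DiPerna and Lions \cite{dl} does not reach such measures. It rests on velocity averaging \cite{glps}, and a finite sum over velocities has no smoothing effect. We show that, for finitely many velocities, the curvature of the characteristics can take the place of averaging.

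\subsection{General assumption and motivations}
The fields $\ff_i:\R^{1+N}\to\R^N$ are \emph{bounded and Lipschitz continuous}. We write $z=(t,x)$, and we denote by $(\Psi^i_s)_{s\in\R}$ the flow on $\R^{1+N}$ of
$$Y_i=\partial_t+\ff_i\cdot\nabla_x .$$
We fix a positive Radon measure $\mu$ on $\R^N$ and set $\m=\dd t\otimes\mu$.

\begin{hyp}\label{h1}
Each of the flows $\Psi^i$ preserves $\m$.
\end{hyp}

For the Lebesgue measure this says that $\operatorname{div}_x\ff_i=0$. The collision coefficients are nonnegative constants with
$$A_{ij}^{kl}=A_{ji}^{kl}=A_{kl}^{ij},$$
which vanish unless $i,j,k,l$ are distinct. We call $\{i,j\}$ a \emph{colliding pair} if $A_{ij}^{kl}>0$ for some $k,l$.

A \emph{discrete velocity model} consists of distinct vectors $v_i\in\R^N$ and of such coefficients, with
$$v_i+v_j=v_k+v_l,\qquad |v_i|^2+|v_j|^2=|v_k|^2+|v_l|^2\qquad\text{whenever }A_{ij}^{kl}>0 .$$
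In the absence of forces one takes $\ff_i=v_i$; see \cite{pi} for a survey. A constant magnetic field acts on velocities through $\dot v=Bv$, where $B$ is a skew-symmetric matrix. It leads to
\begin{equation}\label{mag}
\ff_i(t,x)=e^{tB}v_i .
\end{equation}
Rotations preserve the two collision identities. Hence \eqref{1a} with \eqref{mag} is the Boltzmann equation with the Lorentz force, for densities relative to the singular measure $\dd t\,\dd x\sum_i\delta_{e^{tB}v_i}(\dd v)$. This measure is invariant under the field $(1,v,Bv)$, as required in \cite{abl}.

In one space dimension, global existence for large data is classical \cite{beale,bony1,toscani}. In higher dimension, global solutions are known for small data \cite{illner,bony2}, and Arkeryd and Nouri \cite{an} obtained \emph{stationary} solutions for a class of planar models. The evolution problem for large data has remained a basic question, even for the four-velocity Broadwell model \cite{pi,bressan}. One obstacle was identified by Tartar (see \cite{mpt,tartar}): oscillations carried by two species may be correlated, so that a weak limit of solutions need not be a solution.

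\subsection{Presentation of the results}
We call a pair $\{i,j\}$ \emph{non-resonant} if, by following the flows $\Psi^i$ and $\Psi^j$ alternately for random times, one reaches an absolutely continuous distribution of points (Definition \ref{defnr}). For smooth fields and the Lebesgue measure, this holds as soon as $Y_i$, $Y_j$ and their iterated brackets span $\R^{1+N}$ almost everywhere (Theorem \ref{bracket}).

Our main result is Theorem \ref{main}. \emph{If all colliding pairs are non-resonant, then \eqref{1} has a global solution for all nonnegative data of locally finite entropy.} There is no restriction on the dimension, on the number of species or on the size of the data, and no condition at infinity. The solution satisfies the entropy inequality and the local conservation laws. It has two consequences (Corollaries \ref{cormag} and \ref{corgen}).
\begin{enumerate}[i)]
\item Every discrete velocity model has global solutions for almost every magnetic field $B$. In the plane, every $B\neq0$ will do.
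\item For arbitrary smooth divergence-free fields, global existence holds after adding almost any time-periodic drifts from a fixed finite-dimensional family.
\end{enumerate}
To our knowledge, these are the first global existence results for large data for multi-dimensional discrete Boltzmann evolution equations without structural restrictions on the model or symmetry of the data.

Existence follows from a weak stability theorem (Theorem \ref{stab}). For analytic fields, our hypothesis is exactly the condition under which that theorem holds (Theorem \ref{sharp}). Constant velocities in dimension $N\ge2$ are resonant. We therefore do \emph{not} settle the classical force-free problem, only its generic perturbations. Nor do we prove uniqueness.

The new point is the following. A function which is regular along $Y_i$ only, and a function which is regular along $Y_j$ only, cannot have correlated oscillations when the pair is non-resonant (Proposition \ref{product}). Neither the densities nor the collision frequencies become compact, but this pairwise decorrelation is enough to pass to the limit.

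Several ingredients come from earlier work. Renormalization and the control of the gain term by the entropy dissipation are due to DiPerna and Lions \cite{dl,dl2}, and the use of weak limits of renormalized quantities follows Lions \cite{lions}. Weak continuity of products along two transversal fields in two variables is a case of compensated compactness \cite{tartar}; see \cite{jmr} for three fields. Iterating an averaging operator until its kernel becomes integrable is a familiar device for Radon transforms \cite{cnsw}. The proof of Theorem \ref{bracket} combines the rank argument of Krener \cite{krener} with a tangency argument that goes back to Derridj \cite{derridj}.

\subsection{Plan of the paper}
Section 2 recalls integration along the characteristics, defines solutions, and introduces non-resonant pairs with the main examples. Section 3 proves the weak continuity of products. Section 4 contains the stability and existence theorems. The Appendix shows that the bracket condition cannot be dropped from the stability theorem.

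\section{Integration along the characteristics}

\subsection{Characteristic curves and traces}
For $z=(t,x)\in\Oo$, let
$$\tau_i(z)=\inf\{s>0\,;\,\Psi^i_{-s}z\notin\Oo\}\le t,\qquad \zeta_i(z)=\Psi^i_{-\tau_i(z)}z,\qquad\Sigma_i^-=\zeta_i(\Oo).$$
The characteristic issued from $\zeta\in\Sigma_i^-$ remains in $\Oo$ during a maximal interval $(0,\ell_i(\zeta))$. The end points of the characteristics with $\ell_i<\infty$ form the set $\Sigma_i^+$, to which $\tau_i$ and $\zeta_i$ extend naturally. We apply \cite[Propositions 2.12 and 2.13]{abl} to the field $Y_i$ on $\Oo$. The construction given there uses no regularity of the boundary.

\begin{propo}\label{abl}
There are Borel measures $\nu_i^\pm$ on $\Sigma_i^\pm$ such that, for $g$ nonnegative or integrable,
\begin{equation}\label{integ}
\int_\Oo g\,\dd\m=\int_{\Sigma_i^-}\dd\nu_i^-(\zeta)\int_0^{\ell_i(\zeta)}g(\Psi^i_s\zeta)\,\dd s,
\end{equation}
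and $\zeta_i$ carries $\nu_i^+$ onto the restriction of $\nu_i^-$ to $\{\ell_i<\infty\}$.
\end{propo}

``Almost every characteristic'' always refers to $\nu_i^-$. Our hypothesis on the wall is the following.

\begin{hyp}\label{h2}
The measures $\nu_i^-$ are finite on bounded sets. The coefficients $h_{ij}$ and $h_{i0}$ are nonnegative Borel functions on $\Sigma_i^-$, $h_{ij}$ vanishes outside $\Sigma_j^+$, and
\begin{equation}\label{wall}
h_{i0}+\sum_jh_{ij}=1,\qquad\qquad \sum_i h_{ij}\,\nu_i^-\le\nu_j^+ .
\end{equation}
\end{hyp}

The first relation says that the wall is compatible with the uniform equilibrium. The second says that reflection creates no mass. On $\{t=0\}$ one necessarily has $h_{i0}=1$, and $\psi_i$ is the initial datum.

\begin{exa}
Let $\mu$ be the Lebesgue measure and $\Oo=(0,\infty)\times\Omega$, with $\Omega$ smooth or equal to $\R^N$. Then $\nu_i^-$ is $\dd x$ on $\{t=0\}$, and on the wall $\nu_i^\pm$ has density $(\ff_i\cdot n)_\pm$, where $n$ is the outer normal. Assumption \ref{h2} covers prescribed inflow ($h_{ij}=0$). If the family $(\ff_i)$ is symmetric under a change of sign, it also covers bounce-back, the diffuse reflection $h_{ij}=(\ff_j\cdot n)_+/\sum_k(\ff_k\cdot n)_+$, and all convex combinations of these three conditions.
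\end{exa}

Put $c=1+\max_i\sup|\ff_i|$ and
$$\Cc_R=\{t\ge0,\ |x|+ct<R\},\qquad \Oo_R=\Oo\cap\Cc_R,\qquad X_R=L^1(\Oo_R,\m).$$
A backward characteristic issued from $\Cc_R$ stays in $\Cc_R$ until it leaves $\Oo$, which happens before time $R$. The word \emph{locally} will mean ``on every $\Cc_R$''. By Proposition \ref{abl}, the maps
\begin{equation}\label{ops}
g\longmapsto\J_ig=\int_0^{\tau_i(\cdot)}g(\Psi^i_{-s}\,\cdot)\,\dd s,\qquad\qquad u\longmapsto u\circ\zeta_i
\end{equation}
are bounded, from $X_R$ and from $L^1(\Sigma_i^-\cap\Cc_R,\nu_i^-)$ respectively, into both $X_R$ and $L^1(\Sigma_i^+\cap\Cc_R,\nu_i^+)$. In particular they are weakly continuous.

We split the collision term as $Q_i=Q_i^+-Q_i^-$, where
$$Q_i^+(f)=\sum_{j,k,l}A_{ij}^{kl}f_kf_l,\qquad Q_i^-(f)=f_iL_i(f),\qquad L_i(f)=\sum_{j,k,l}A_{ij}^{kl}f_j .$$

\begin{defi}\label{defsol}
A family $f=(f_i)$ of nonnegative, locally integrable functions is a \emph{mild solution} of \eqref{1a} if the following holds for every $i$ and $\nu_i^-$-almost every $\zeta$. The functions $s\mapsto Q_i^\pm(f)(\Psi^i_s\zeta)$ are integrable on bounded subintervals of $(0,\ell_i(\zeta))$, and there is a number $\B_i^-f(\zeta)$ such that
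\begin{equation}\label{mild}
f_i(\Psi^i_s\zeta)=\B_i^-f(\zeta)+\int_0^sQ_i(f)(\Psi^i_r\zeta)\,\dd r\qquad\text{for a.e. }s\in(0,\ell_i(\zeta)).
\end{equation}
When $\ell_i(\zeta)<\infty$, the right-hand side at $s=\ell_i(\zeta)$ defines $\B_i^+f$ at the end point. A mild solution of \eqref{1} is one whose traces satisfy \eqref{1b} $\nu_i^-$-almost everywhere.
\end{defi}

The entropy and its dissipation are
$$\eta(r)=r\log r-r+1\ge0,\qquad D(f)=\frac14\sum_{i,j,k,l}A_{ij}^{kl}\,\mathsf d(f_kf_l,f_if_j),$$
where $\mathsf d(a,b)=(a-b)\log(a/b)$. We set $\mathsf d(0,0)=0$, and $\mathsf d=\infty$ when exactly one argument vanishes. Then $\mathsf d$ is nonnegative, convex, lower semicontinuous and homogeneous of degree one. For positive $f$, the symmetries of $A$ give $\sum_iQ_i(f)\log f_i=-D(f)$. Since $a\le Kb+\mathsf d(a,b)/\log K$ for $K>1$, we also have
\begin{equation}\label{gain}
Q_i^+(f)\le Kf_iL_i(f)+\frac{4}{\log K}\,D(f).
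\end{equation}

\subsection{Non-resonant pairs}
Given $i\ne j$, let $i_1,i_2,i_3,\dots$ be the alternating sequence $i,j,i,\dots$, and set
$$E_p(z,s)=\Psi^{i_p}_{s_p}\circ\dots\circ\Psi^{i_1}_{s_1}(z),\qquad s\in\R^p.$$

\begin{defi}\label{defnr}
The pair $\{i,j\}$ is \emph{non-resonant} if, for one of its two orderings and some $p$, the following holds for $\m$-almost every $z$: the preimage under $E_p(z,\cdot)$ of every $\m$-null Borel set is Lebesgue null in $\R^p$.
\end{defi}

\begin{hyp}\label{h3}
Every colliding pair is non-resonant.
\end{hyp}

For smooth fields, we say that the \emph{bracket condition} holds for $\{i,j\}$ at $z$ if $Y_i$, $Y_j$ and their iterated Lie brackets span $\R^{1+N}$ at $z$.

\begin{theo}\label{bracket}
Let $\mu$ be the Lebesgue measure, and let $\ff_i,\ff_j$ be of class $C^\infty$. If the bracket condition holds for $\{i,j\}$ almost everywhere, then the pair is non-resonant, with $p=N+1$.
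\end{theo}

\begin{proof}
We first record a fact about tangency. Let $M=\{\phi=0\}$ be a smooth submanifold, with $\phi$ a submersion. Suppose that two smooth fields $V,W$ are tangent to $M$ at the points of a measurable set $S\subset M$. The functions $V\phi$ and $W\phi$ vanish on $S$, so their derivatives along $M$ vanish almost everywhere on $S$. Therefore
$$[V,W]\phi=V(W\phi)-W(V\phi)=0\qquad\text{a.e. on }S.$$
By induction, all iterated brackets of $V$ and $W$ are tangent to $M$ almost everywhere on $S$.

Let $G$ be the set where the bracket condition holds. Each map $E_k(\cdot,s)$ preserves the Lebesgue measure. By Fubini's theorem, almost every $z$ is thus such that $E_k(z,s)\in G$ for all $k$ and almost all $s\in\R^k$. Fix such a $z$. We claim that, for $k\le N+1$, the map $E_k(z,\cdot)$ is an immersion at almost every point.

This is clear for $k=1$, because $Y_i$ does not vanish. Assume it for some $k\le N$. Near a point of immersion, $E_k(z,\cdot)$ parametrizes a submanifold $M$ of dimension $k<N+1$. The field $Y_{i_k}=\partial_{s_k}E_k$ is tangent to $M$. The points of $M\cap G$ at which $Y_{i_{k+1}}$ is tangent as well form a null subset of $M$, by the first paragraph. Hence $Y_{i_{k+1}}$ is transversal to $M$ almost everywhere. Since
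$$\partial_{(s,s_{k+1})}E_{k+1}=\dd\Psi^{i_{k+1}}_{s_{k+1}}\circ\big(\partial_sE_k,\;Y_{i_{k+1}}(E_k)\big),$$
the claim holds for $k+1$.

Thus $E_{N+1}(z,\cdot)$ is a local diffeomorphism on an open set of full measure, and preimages of null sets are null.
\end{proof}

\begin{exa}[\emph{Constant magnetic field}]\label{exmag}
Let $\ff_i$ be given by \eqref{mag}, and put $w=v_i-v_j$. Then
$$(\operatorname{ad}Y_i)^k(Y_i-Y_j)=(e^{tB}B^kw)\cdot\nabla_x,$$
and these fields commute with each other. So the bracket condition holds everywhere if
\begin{equation}\label{kalman}
\det\,(w,Bw,\dots,B^{N-1}w)\neq0,
\end{equation}
and nowhere otherwise. For $N=1$, condition \eqref{kalman} always holds. For $N=2$ it means $B\neq0$. For $N=3$ and $Bw=b\times w$, the determinant equals $(b\cdot w)\,|b\times w|^2$.

In any dimension, the determinant is a polynomial in $B$ which is not identically zero. To see this, take an orthonormal basis with $e_1=w/|w|$ and define $Be_k=e_{k+1}-e_{k-1}$, with $e_0=e_{N+1}=0$. Hence \eqref{kalman} holds for almost every skew-symmetric $B$.
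\end{exa}

\begin{exa}[\emph{Generic drifts}]\label{exgen}
Let the $\ff_i$ be smooth and divergence-free. Replace them by $\ff_i+P_i(t)$, where each $P_i$ is an $\R^N$-valued trigonometric polynomial of degree at most $N$. For $i\ne j$, put $W_k=(\operatorname{ad}Y_i)^k(Y_j-Y_i)$. These fields have no time component. By induction, $W_k(z)$ equals $(P_j-P_i)^{(k)}(t)$ plus a polynomial in the derivatives of $P_i,P_j$ of order less than $k$.

For fixed $z$, the determinant $\det(W_0,\dots,W_{N-1})(z)$ is therefore a polynomial in the coefficients of $(P_i)$. It is not identically zero: taking $P_i=0$, we may choose $P_j(t),\dots,P_j^{(N-1)}(t)$ one after the other so that the $W_k(z)$ form a basis. By Fubini's theorem, for almost every choice of $(P_i)$ the bracket condition holds almost everywhere, for all pairs.
\end{exa}

\section{Weak continuity of products}

Let $\varrho$ be an even probability density on $\R$ supported in $[-\e,\e]$. We mollify along the characteristics by setting
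$$M_ig(z)=\int_\R\varrho(s)\,g(\Psi^i_sz)\,\dd s .$$
By Assumption \ref{h1}, $M_i$ is a contraction on every $L^q(\R^{1+N},\m)$. It is self-adjoint on $L^2$ and weakly-$*$ continuous on $L^\infty$, and it enlarges supports by a bounded amount.

\begin{lemme}\label{compact}
Let $\{i,j\}$ be non-resonant, ordered as in Definition \ref{defnr}. If the functions $u_n$ are supported in a fixed compact set and $u_n\to0$ weakly-$*$ in $L^\infty(\m)$, then $\|M_jM_iu_n\|_{L^2}\to0$.
\end{lemme}

\begin{proof}
The operator $T=M_iM_j^2M_i$ is nonnegative on $L^2$. Its power
$$T^p=M_i\,M_j^2\,M_i^2\cdots M_j^2\,M_i$$
is a product of $2p+1$ blocks. Each block is an average along one flow with respect to a probability density, and the two flows alternate. Let $S$ be the product of the last $p+1$ blocks. For a probability density $\rho$ on $\R^p$, we then have
$$T^pu_n(z)=\int_{\R^p}\rho(s)\,(Su_n)\big(E_p(z,s)\big)\,\dd s .$$
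For almost every $z$, the image of $\rho(s)\,\dd s$ under $E_p(z,\cdot)$ has a density in $L^1(\m)$. Since $Su_n\to0$ weakly-$*$, it follows that $T^pu_n(z)\to0$.

The functions $T^pu_n$ are uniformly bounded and have a common compact support, so they tend to zero in $L^2$. The spectral theorem and H\"older's inequality now give
$$\|M_jM_iu_n\|_{L^2}^2=\langle Tu_n,u_n\rangle\le\langle T^pu_n,u_n\rangle^{1/p}\,\|u_n\|_{L^2}^{2-2/p}\longrightarrow0 .\qedhere$$
\end{proof}

We say that a sequence $(g_n)$ is \emph{regular along} $Y_i$ if each $g_n$ has a representative which is absolutely continuous along almost every characteristic of $Y_i$, and the derivatives $Y_ig_n$ are bounded in every $X_R$. By \cite[Theorem 3.6]{abl}, this is a local bound on the image of $g_n$ under the maximal transport operator.

\begin{propo}\label{product}
Let $\{i,j\}$ be non-resonant. Let $g_n\to g$ and $\tilde g_n\to\tilde g$ weakly-$*$ in $L^\infty(\Oo,\m)$, with $(g_n)$ regular along $Y_i$ and $(\tilde g_n)$ regular along $Y_j$. Then $g_n\tilde g_n\to g\tilde g$ weakly-$*$.
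\end{propo}

\begin{proof}
The statement is symmetric, so we may order the pair as in Lemma \ref{compact}. Take $\chi,\tilde\chi\in C^1_c(\Oo)$ with $\tilde\chi=1$ on the support of $\chi$. Integration along the flow gives, for small $|s|$,
$$\|(\chi g_n)\circ\Psi^i_s-\chi g_n\|_{L^1}\le|s|\,\|Y_i(\chi g_n)\|_{L^1}\le C|s| .$$
The same bound holds for the weak limit $\chi g$. It also holds for $\tilde\chi\tilde g_n$ along $\Psi^j$.

Put $u_n=\chi(g_n-g)$ and $\tilde u_n=\tilde\chi\tilde g_n$. These sequences are bounded in $L^\infty$, so that
$$\|M_iu_n-u_n\|_{L^2}+\|M_j\tilde u_n-\tilde u_n\|_{L^2}\le C\sqrt\e ,$$
with $C$ independent of $n$ and $\e$. Therefore
$$|\langle u_n,\tilde u_n\rangle|\le|\langle M_jM_iu_n,\tilde u_n\rangle|+C\sqrt\e .$$
We let $n\to\infty$, using Lemma \ref{compact}, and then $\e\to0$. This shows that $\int\chi(g_n-g)\tilde g_n\,\dd\m\to0$, hence $\int\chi g_n\tilde g_n\,\dd\m\to\int\chi g\tilde g\,\dd\m$. The density of $C_c^1(\Oo)$ in $L^1(\Oo,\m)$ completes the proof.
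\end{proof}

\section{Global solutions of initial and boundary-value problems}

Assumptions \ref{h1}--\ref{h3} are in force throughout this section. We write $|f|=\sum_if_i$.

\subsection{Weak stability}
In order to treat exact and approximate solutions at the same time, we consider the problems
\begin{equation}\label{appr}
Y_if_i^n=\theta^nQ_i(f^n),\qquad
\B_i^-f^n=\kappa_n\Big(\sum_jh_{ij}\B_j^+f^n+h_{i0}\psi_i^n\Big)+1-\kappa_n .
\end{equation}
Here $\theta^n:\Oo\to(0,1]$ is measurable and $\kappa_n\in(0,1]$. Mild solutions are defined as before, with $\theta^nQ_i^\pm$ in place of $Q_i^\pm$. The choice $\theta^n=\kappa_n=1$ gives back \eqref{1}.

\begin{theo}\label{stab}
Suppose that $\kappa_n\to1$, that $\theta^n\to1$ in every $X_R$, and that $0\le\psi_i^n\rightharpoonup\psi_i$ weakly in $L^1(\Sigma_i^-\cap\Cc_R,\nu_i^-)$ for every $R$. Let $f^n$ be mild solutions of \eqref{appr} such that
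\begin{equation}\label{bound}
\sup_n\int_{\Oo_R}\Big(\sum_i\eta(f_i^n)+\theta^nD(f^n)\Big)\,\dd\m<\infty\qquad\text{for every }R.
\end{equation}
Then a subsequence converges, weakly in every $X_R$, to a mild solution $f$ of \eqref{1}. Along this subsequence, for every bounded measurable $w\ge0$ with bounded support,
\begin{equation}\label{lsc}
\int_\Oo wD(f)\,\dd\m\le\liminf_n\int_\Oo w\,\theta^nD(f^n)\,\dd\m .
\end{equation}
\end{theo}

\begin{proof}
The proof has six steps. The parameters $\delta$ and $\e$ range over $\{1,\frac12,\frac13,\dots\}$, and $\beta_\delta(r)=r/(1+\delta r)$. All weak limits are taken locally in $L^1$, along a diagonal subsequence.

\smallskip
$\bullet$ \emph{Step 1: compactness.} By \eqref{bound}, the $f_i^n$ are locally equi-integrable, and we may assume that $f^n\rightharpoonup f$. By \eqref{gain},
$$\frac{\theta^nQ_i^+(f^n)}{1+f_i^n}\le KL_i(f^n)+\frac{4\,\theta^nD(f^n)}{\log K}\qquad\text{for all }K>1 .$$
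So the left-hand side is locally equi-integrable. The same is true of $\theta^nQ_i^-(f^n)/(1+f_i^n)\le L_i(f^n)$. We may thus assume that, for each $\delta$,
\begin{gather*}
\beta_\delta(f_i^n)\rightharpoonup f_{i,\delta},\qquad f_i^n\beta_\delta'(f_i^n)\rightharpoonup\lambda_{i,\delta},\\
\beta_\delta'(f_i^n)\,\theta^nQ_i^+(f^n)\rightharpoonup\gamma_{i,\delta},\qquad\beta_\delta(\B_i^\pm f^n)\rightharpoonup b^\pm_{i,\delta}.
\end{gather*}
All these limits increase as $\delta$ decreases. We have $r\beta_\delta'(r)\le\beta_\delta(r)\le r$, and equi-integrability gives
\begin{equation}\label{trunc}
\lim_{\delta\to0}\ \sup_n\|f_i^n-f_i^n\beta_\delta'(f_i^n)\|_{X_R}=0 .
\end{equation}
Consequently $\lambda_{i,\delta}\le f_{i,\delta}\le f_i$, and both $\lambda_{i,\delta}$ and $f_{i,\delta}$ increase to $f_i$ almost everywhere.

If $\beta$ is a bounded $C^1$ function with $(1+r)\beta'(r)$ bounded, the chain rule along characteristics shows that $(\beta(f_i^n))$ is regular along $Y_i$. This applies to $\beta_\delta(r)$ and to $r\beta_\delta'(r)$. For every colliding pair, Proposition \ref{product} therefore yields
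\begin{equation}\label{pairs}
\beta_\e(f_i^n)\,\beta_\e(f_j^n)\rightharpoonup f_{i,\e}f_{j,\e},\qquad
f_i^n\beta_\delta'(f_i^n)\,\beta_\e(f_j^n)\rightharpoonup\lambda_{i,\delta}f_{j,\e}.
\end{equation}
These sequences are uniformly bounded, so a factor $\theta^n$ does not change their limits.

\smallskip
$\bullet$ \emph{Step 2: the loss term.} We have $f_i^n\beta'_\delta(f_i^n)\le1/\delta$. By \eqref{trunc}, replacing $\beta_\e(f_j^n)$ by $f_j^n$ in the second limit of \eqref{pairs} causes an error in $X_R$ which tends to zero with $\e$, uniformly in $n$. Hence
\begin{equation}\label{loss}
\beta_\delta'(f_i^n)\,\theta^nQ_i^-(f^n)\rightharpoonup\lambda_{i,\delta}\,L_i(f).
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: the gain term.} We claim that
\begin{equation}\label{gainlim}
\gamma_{i,\delta}\uparrow Q_i^+(f)\qquad\text{a.e. as }\delta\downarrow0 .
\end{equation}
Write $\beta_\e(f^n)=(\beta_\e(f_k^n))_k$ and $f_\e=(f_{k,\e})_k$. Only colliding pairs $\{k,l\}$ occur in $Q_i^+$, so $Q_i^+(\beta_\e(f^n))\rightharpoonup Q_i^+(f_\e)$ by \eqref{pairs}.

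Since $\beta_\delta'(r)\ge1-2\delta r$ and $\beta_\e\le1/\e$,
$$\beta_\delta'(f_i^n)\,\theta^nQ_i^+(f^n)\ge\theta^nQ_i^+(\beta_\e(f^n))-C\delta\e^{-2}f_i^n .$$
Thus $\gamma_{i,\delta}\ge Q_i^+(f_\e)-C\delta\e^{-2}f_i$. Letting $\delta\to0$ and then $\e\to0$, we get $\sup_\delta\gamma_{i,\delta}\ge Q_i^+(f)$.

For the converse, observe that on the set $\{|f^n|\le\e^{-1/2}\}$ one has
$$\beta_\delta'(f_i^n)\,\theta^nQ_i^+(f^n)\le(1+\sqrt\e)^2\,Q_i^+(\beta_\e(f^n)).$$
The complement of this set in $\Oo_R$ has measure at most $C_R\sqrt\e$. For fixed $\delta$, the left-hand side is equi-integrable by Step 1. So for every measurable $E\subset\Oo_R$,
$$\int_E\gamma_{i,\delta}\,\dd\m\le(1+\sqrt\e)^2\int_EQ_i^+(f)\,\dd\m+o(1)\qquad(\e\to0).$$
This gives $\gamma_{i,\delta}\le Q_i^+(f)$, and \eqref{gainlim} follows.

\smallskip
$\bullet$ \emph{Step 4: the dissipation.} Put $\sigma^n_\delta=\theta^n\prod_k(1+\delta f_k^n)^{-1}$. For a colliding pair, let $p_{ij,\delta}$ be a weak limit of the bounded sequence $\sigma_\delta^nf_i^nf_j^n$. We have
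$$\theta^n\beta_\e(f_i^n)\beta_\e(f_j^n)-\delta\e^{-2}|f^n|\le\sigma_\delta^nf_i^nf_j^n\le\beta_\delta(f_i^n)\beta_\delta(f_j^n).$$
By \eqref{pairs},
$$f_{i,\e}f_{j,\e}-\delta\e^{-2}|f|\le p_{ij,\delta}\le f_if_j,$$
so that $p_{ij,\delta}\to f_if_j$ almost everywhere as $\delta\to0$. Since $\mathsf d$ is homogeneous, convex and lower semicontinuous, and $\sigma_\delta^n\le\theta^n$,
$$\frac14\sum_{i,j,k,l} A_{ij}^{kl}\int_\Oo w\,\mathsf d(p_{kl,\delta},p_{ij,\delta})\,\dd\m\le\liminf_n\int_\Oo w\,\theta^nD(f^n)\,\dd\m .$$
Fatou's lemma gives \eqref{lsc}. In particular, $D(f)$ is locally integrable.

\smallskip
$\bullet$ \emph{Step 5: the equation.} By the chain rule along characteristics,
$$\beta_\delta(f_i^n)=\beta_\delta(\B_i^-f^n)\circ\zeta_i+\J_i\big[\beta_\delta'(f_i^n)\,\theta^nQ_i(f^n)\big]\qquad\text{a.e. in }\Oo .$$
The same identity holds on $\Sigma_i^+$, with $\beta_\delta(\B_i^+f^n)$ on the left. We pass to the limit by means of \eqref{loss} and the weak continuity of the maps \eqref{ops}.

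By \eqref{integ}, the outcome can be read along almost every characteristic. Fix one, write $\ell$ for its length, and regard all functions as functions of $s$. For every $\delta$, the absolutely continuous function
\begin{equation}\label{ydelta}
y_\delta(s)=b^-_{i,\delta}+\int_0^s\gamma_{i,\delta}\,\dd r-\int_0^s\lambda_{i,\delta}L_i(f)\,\dd r
\end{equation}
equals $f_{i,\delta}$ for almost every $s$, and $y_\delta(\ell)=b^+_{i,\delta}$ if $\ell<\infty$. We may also assume that $f_i$, $L_i(f)$ and $D(f)$ are integrable on bounded subintervals of $(0,\ell)$.

Since $\lambda_{i,\delta}\le f_{i,\delta}$, we have $y_\delta'\ge-L_i(f)\,y_\delta$. Hence, for almost every $s$ and all $r\in[0,s]$,
$$y_\delta(r)\le f_i(s)\exp\Big(\int_0^sL_i(f)\Big).$$
The functions $y_\delta$ are therefore bounded on compact subsets of $[0,\ell)$, uniformly in $\delta$. It follows that the first and third terms on the right of \eqref{ydelta} remain bounded as $\delta\to0$, and then so does the second. Each of them is monotone in $\delta$. By \eqref{gainlim} and monotone convergence we obtain \eqref{mild}, with $\B_i^-f=\sup_\delta b^-_{i,\delta}$.

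Let $y$ be the right-hand side of \eqref{mild}. By \eqref{gain},
$$y'\le 2L_i(f)\,y+CD(f).$$
If $\ell<\infty$, Gronwall's lemma shows that $y$ is bounded on $[0,\ell)$. Then $Q_i^-(f)$ and $Q_i^+(f)$ are integrable on $(0,\ell)$, and monotone convergence in \eqref{ydelta} applies at $s=\ell$ too. Thus $f$ is a mild solution of \eqref{1a}, and
\begin{equation}\label{traces}
\B_i^\pm f=\sup_\delta b^\pm_{i,\delta}.
\end{equation}

\smallskip
$\bullet$ \emph{Step 6: the boundary condition.} Since $h_{ij}\nu_i^-\le\nu_j^+$, multiplication by $h_{ij}$ is locally bounded from $L^1(\nu_j^+)$ to $L^1(\nu_i^-)$, hence weakly continuous. The concavity of $\beta_\delta$ and \eqref{wall} give
$$\beta_\delta(\B_i^-f^n)\ge\kappa_n\Big(\sum_jh_{ij}\,\beta_\delta(\B_j^+f^n)+h_{i0}\,\beta_\delta(\psi_i^n)\Big).$$
The $\psi_i^n$ are locally equi-integrable, so the weak limits of $\beta_\delta(\psi_i^n)$ increase to $\psi_i$. Letting $n\to\infty$ and then $\delta\to0$, and using \eqref{traces}, we get the inequality ``$\ge$'' in \eqref{1b}.

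For the opposite inequality, let $S_\e\subset\Sigma_i^-$ be the set where each $h_{ij}$ is either zero or at least $\e$. The function $\beta_\delta$ is increasing and subadditive, and $\beta_\delta(hr)=h\,\beta_{\delta h}(r)$. On $S_\e$ we therefore have
$$\beta_\delta(\B_i^-f^n)\le\sum_jh_{ij}\,\beta_{\delta\e}(\B_j^+f^n)+h_{i0}\psi_i^n+1-\kappa_n .$$
In the limit,
$$b^-_{i,\delta}\le\sum_jh_{ij}\B_j^+f+h_{i0}\psi_i\qquad\text{on }S_\e .$$
The sets $S_\e$ cover $\Sigma_i^-$, so \eqref{traces} yields \eqref{1b}.
\end{proof}

\subsection{Global existence}
We can now prove the main result.

\begin{theo}\label{main}
Let Assumptions \ref{h1}--\ref{h3} hold. Let $\psi_i\ge0$ be Borel functions on $\Sigma_i^-$ such that $\eta(\psi_i)$ is $\nu_i^-$-integrable on bounded sets. Then \eqref{1} has a mild solution $f$ in the whole of $\Oo$, with the following properties.
\begin{enumerate}[(i)]
\item The functions $\eta(f_i)$ and $D(f)$ are locally integrable. If $w\in C^1_c(\R^{1+N})$ is nonnegative and $Y_iw\le0$ in $\Oo$ for all $i$, then
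$$\sum_i\int_\Oo(-Y_iw)\,\eta(f_i)\,\dd\m+\int_\Oo wD(f)\,\dd\m\le\sum_i\int_{\Sigma_i^-}w\,h_{i0}\,\eta(\psi_i)\,\dd\nu_i^- .$$
\item The solution is renormalized: $Q_i^\pm(f)/(1+f_i)$ is locally integrable, and $Y_i\log(1+f_i)=Q_i(f)/(1+f_i)$ along almost every characteristic.
\item Let $(\varphi_i)$ be numbers such that $\varphi_i+\varphi_j=\varphi_k+\varphi_l$ whenever $A_{ij}^{kl}>0$. Then $\sum_i\varphi_i\int f_i\,Y_i\chi\,\dd\m=0$ for all $\chi\in C_c^1(\Oo)$.
\item If equality holds in the second relation of \eqref{wall}, no mass is lost at the wall: for all $\chi\in C^1_c(\R^{1+N})$,
$$\sum_i\int_\Oo f_i\,Y_i\chi\,\dd\m+\sum_i\int_{\Sigma_i^-}\chi\,h_{i0}\psi_i\,\dd\nu_i^-=0 .$$
\end{enumerate}
\end{theo}

\begin{proof}
$\bullet$ \emph{Step 1: approximate solutions.} For $n\ge2$ we solve \eqref{appr} with
$$\theta^n=(1+|f^n|/n)^{-1},\qquad\kappa_n=1-1/n,\qquad\psi_i^n=\min(\psi_i,n).$$
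The map $Q^n(f)=Q(f)/(1+|f|/n)$ is globally Lipschitz on $[0,\infty)^I$. For a suitable $a=a(n)>0$, we have $af_i+Q_i^n(f)\ge0$ on that set.

Consider the families of nonnegative Borel functions $f_i$ on $\Oo\cup\Sigma_i^+$ for which the norm $\max_i\sup e^{-\Lambda t}f_i$ is finite. For such a family, let $H_i^nf$ be the right-hand side of the boundary condition in \eqref{appr}, with $f_j|_{\Sigma_j^+}$ in place of $\B_j^+f^n$. Define
$$(\mathcal Sf)_i(z)=e^{-a\tau_i(z)}\,(H_i^nf)(\zeta_i(z))+\int_0^{\tau_i(z)}e^{-as}\big(af_i+Q_i^n(f)\big)(\Psi^i_{-s}z)\,\dd s .$$
The map $\mathcal S$ preserves this complete metric space, and its Lipschitz constant is at most $\kappa_n+C(n)/\Lambda$. For $\Lambda$ large it has a fixed point $f^n$. This family solves \eqref{appr} along every characteristic. It is locally bounded, and $f_i^n\ge e^{-at}/n$.

\smallskip
$\bullet$ \emph{Step 2: the entropy estimate.} Let $g$ be locally bounded and locally Lipschitz along the characteristics of $Y_i$, with $Y_ig$ locally bounded, and let $w\in C^1_c(\R^{1+N})$. Proposition \ref{abl} gives Green's formula
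\begin{equation}\label{green}
\int_\Oo Y_i(wg)\,\dd\m=\int_{\Sigma_i^+}w\,\B_i^+g\,\dd\nu_i^+-\int_{\Sigma_i^-}w\,\B_i^-g\,\dd\nu_i^- ,
\end{equation}
in which all terms are finite by Assumption \ref{h2}.

Take $w\ge0$. Jensen's inequality, \eqref{wall}, and the relations $\eta(1)=0$ and $\eta(\psi_i^n)\le\eta(\psi_i)$ show that
$$\sum_i\int w\,\eta(\B_i^-f^n)\,\dd\nu_i^-\le\kappa_n\sum_j\int w\,\eta(\B_j^+f^n)\,\dd\nu_j^++\sum_i\int w\,h_{i0}\,\eta(\psi_i)\,\dd\nu_i^- .$$
Applying \eqref{green} to $g=\eta(f_i^n)$ and summing over $i$, we obtain
\begin{multline}\label{entropy}
\frac1n\sum_j\int w\,\eta(\B_j^+f^n)\,\dd\nu_j^++\sum_i\int_\Oo(-Y_iw)\,\eta(f_i^n)\,\dd\m+\int_\Oo w\,\theta^nD(f^n)\,\dd\m\\
\le\sum_i\int w\,h_{i0}\,\eta(\psi_i)\,\dd\nu_i^- .
\end{multline}
Now choose, for $t\ge0$,
$$w=W\big(ct+\sqrt{1+|x|^2}\big),$$
where $W\ge0$ is nonincreasing, of class $C^1$, vanishes for large arguments, and satisfies $W\ge1$ and $W'\le-1$ on $[0,R+1]$. Then $Y_iw\le0$ in $\Oo$, while $w\ge1$ and $Y_iw\le-1$ in $\Oo_R$. So \eqref{entropy} implies \eqref{bound}. It also implies
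\begin{equation}\label{outflow}
\sup_n\ \frac1n\int_{\Sigma_j^+\cap\Cc_R}\eta(\B_j^+f^n)\,\dd\nu_j^+<\infty .
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: passage to the limit.} We have $0\le1-\theta^n\le|f^n|/n$, so $\theta^n\to1$ in every $X_R$. Theorem \ref{stab} now provides a mild solution $f$ of \eqref{1}.

Property (i) follows from \eqref{entropy}, \eqref{lsc} and the convexity of $\eta$. Property (ii) follows from (i), \eqref{gain} and the chain rule. Since $\sum_i\varphi_iQ_i=0$, formula \eqref{green} gives (iii) for $f^n$, and this identity passes to weak limits.

Under the hypothesis of (iv), formula \eqref{green} and the boundary condition give
\begin{multline*}
\sum_i\int_\Oo f_i^nY_i\chi\,\dd\m+\kappa_n\sum_i\int\chi\,h_{i0}\psi_i^n\,\dd\nu_i^-\\
=\frac1n\sum_j\int\chi\,\B_j^+f^n\,\dd\nu_j^+-\frac1n\sum_i\int\chi\,\dd\nu_i^- .
\end{multline*}
For each $\e>0$ we have $r\le\e\,\eta(r)+C_\e$. Together with \eqref{outflow}, this shows that the right-hand side tends to zero, which proves (iv).
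\end{proof}

Theorem \ref{bracket} and Examples \ref{exmag} and \ref{exgen} give the two announced consequences. In both of them $\mu$ is the Lebesgue measure, and the domain and the wall satisfy Assumption \ref{h2}. One may take $\Oo=(0,\infty)\times\R^N$, with any nonnegative initial data in $L\log L_{\mathrm{loc}}(\R^N)$.

\begin{cor}\label{cormag}
Consider any discrete velocity model in $\R^N$, placed in a magnetic field $B$ as in \eqref{mag}. If \eqref{kalman} holds for all colliding pairs, the conclusions of Theorem \ref{main} hold. This is the case:
\begin{enumerate}[(a)]
\item for $N=2$, whenever $B\ne0$;
\item for $N=3$, whenever the field is neither parallel nor orthogonal to the relative velocity of any colliding pair;
\item for every $N$ and almost every skew-symmetric $B$.
\end{enumerate}
These conditions do not depend on the strength of the field.
\end{cor}

\begin{cor}\label{corgen}
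Let the $\ff_i$ be smooth, bounded, Lipschitz and divergence-free. For almost every family $(P_i)$ of $\R^N$-valued trigonometric polynomials of degree at most $N$, the conclusions of Theorem \ref{main} hold for the fields $\ff_i+P_i(t)$.
\end{cor}

\begin{nb}
The finiteness of $I$ is the reason why velocity averaging is unavailable, but it helps in two places. The traces $\B_i^\pm f^n$ need not be bounded in $L^1$, and yet \eqref{1b} passes to the limit with equality, because it is a finite sum at each point of the wall. Moreover, (iii) gives the local balance of momentum and of energy with no defect term.
\end{nb}

\section*{Appendix: About the bracket condition}
\setcounter{theo}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}

We show that Theorem \ref{stab} fails when a colliding pair violates the bracket condition on an open set. For constant velocities this is the phenomenon described by Tartar \cite{mpt,tartar}.

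\begin{theo}\label{sharp}
Let $\mu$ be the Lebesgue measure, and let the $\ff_i$ be smooth and divergence-free. Suppose that, for some colliding pair, the bracket condition fails on a non-empty open subset of $\{t>0\}$. Then there are a ball $\Oo$ and mild solutions $f^n$ of \eqref{1a} in $\Oo$, with values in $[\frac12,4]$, which converge weakly to a limit that is not a mild solution.

In particular, for real analytic fields, the conclusion of Theorem \ref{stab} holds for all admissible domains and walls if and only if each colliding pair satisfies the bracket condition at one point at least.
\end{theo}

\begin{proof}
Let $\{i,j\}$ be the pair, and choose $k,l$ with $A_{ij}^{kl}>0$. On a smaller open set, the Lie algebra generated by $Y_i$ and $Y_j$ has constant rank, less than $N+1$. By the Frobenius theorem, there is a smooth function $\phi$ near some point, with
$$\dd\phi\ne0,\qquad Y_i\phi=Y_j\phi=0 .$$
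Let $\Oo$ be a ball of small radius $\e$ centred at that point.

Let $e\in\R^I$ be the indicator of $\{i,j\}$, and let $\mathbf 1$ be that of $I$. We prescribe the inflow data $2\cdot\mathbf 1+e\cos(n\phi)$. Each component of this function is constant along its own characteristics, and all stay times are at most $2\e$. The contraction principle thus gives mild solutions with
$$f^n=2\cdot\mathbf 1+e\cos(n\phi)+O(\e),$$
uniformly in $n$. They take values in $[\frac12,4]$ if $\e$ is small, so \eqref{bound} holds.

Along a subsequence, the data converge weakly, $f^n\rightharpoonup f$ and $Q_k(f^n)\rightharpoonup q$. We have $\cos(n\phi)\rightharpoonup0$ and $\cos^2(n\phi)\rightharpoonup\frac12$. Since $Q$ is quadratic and $Q(\mathbf 1)=0$,
$$q=\tfrac12Q_k(e)+O(\e),\qquad Q_k(f)=O(\e).$$
Now $Q_k(e)\ge A_{ij}^{kl}>0$, because $k\notin\{i,j\}$. For small $\e$ we therefore have $Y_kf_k=q\ne Q_k(f)$ in the sense of distributions. As $f$ is bounded, it is not a mild solution.

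Finally, for analytic fields, the set where the bracket condition fails is the common zero set of a family of analytic determinants. It is either a null set or all of $\R^{1+N}$. If it is null for every colliding pair, Theorems \ref{bracket} and \ref{stab} apply. Otherwise the construction above applies.
\end{proof}

\end{document}
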